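# Conductors of abelian varieties over their endomorphism fields, and the level of a modular abelian variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a weight two newform of level $N$, let $L$ be the endomorphism field of $A_f$, and let $B$ be a simple factor of $A_f$ over $L$, of dimension $d$. González-Jiménez and Guitart proved $\mathcal N_L(B)\mathfrak f_L^d=N^d$ for forms without complex multiplication, under restrictions on the level and character. We prove that
$$\mathcal N_L(B)\,\mathfrak f_L^{d}\ \mid\ N^d\ \mid\ \mathcal N_L(B)\,\mathfrak f_L^{2d}$$
for every weight two newform. We determine exactly when their equality holds, and compute $\mathcal N_L(B)$ in all cases. We also extend the divisibilities and the equality criterion, over any number field, to all geometrically simple abelian varieties and to all simple abelian varieties with abelian endomorphism field.

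## 1. Introduction

### 1.1. Notation

Let $A$ be an abelian variety over a number field $k$, with conductor $\mathcal N_k(A)$. Its *endomorphism field* $L$ is the smallest extension of $k$ over which all geometric endomorphisms are defined. Thus $\Gamma=\operatorname{Gal}(L/k)$ acts faithfully on $W=\operatorname{End}(A_{\bar k})\otimes\mathbb Q$.

For primes $\mathfrak P\mid\mathfrak p$ of $L/k$, let $e=e_{\mathfrak p}$ be the ramification index. Put $m=m_{\mathfrak p}=0$ if $e=1$. Otherwise let $m$ be one plus the largest ramification break in the upper numbering. Then $em$ is an integer, and we set
$$\mathfrak f_{L/k}=\prod_{\mathfrak P}\mathfrak P^{e_{\mathfrak p}m_{\mathfrak p}}.$$
If $L/k$ is abelian, this is the conductor of class field theory. All ideals are regarded as ideals of $L$. An equality *holds at* $\mathfrak p$ if it holds at all primes above $\mathfrak p$.

Now let $f\in S_2(N,\varepsilon)$ be a newform and take $A=A_f$, $k=\mathbb Q$ and $\mathfrak f_L=\mathfrak f_{L/\mathbb Q}$. Over $L$, the variety $A_f$ is isogenous to a power of a geometrically simple variety $B$, which is an elliptic curve if $f$ has complex multiplication (CM) [R3, Sh]. Put $d=\dim B$. As we recall in §4,
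$$\mathcal N_L(B)=\mathfrak n^d$$
for a Galois-stable ideal $\mathfrak n$. For a prime $p$ we write $n=v_p(N)$ and $c=v_p(\operatorname{cond}\varepsilon)$. The $p$-primary part of a Dirichlet character $\chi$ is $\chi_p$, and $a(\cdot)$ denotes a conductor exponent.

### 1.2. Previous results

Carayol [Ca] proved $\mathcal N_{\mathbb Q}(A_f)=N^{\dim A_f}$. For $f$ without CM, González-Jiménez and Guitart [GG] proved
$$\mathcal N_L(B)\,\mathfrak f_L^{d}=N^{d}\tag{$*$}$$
when $N$ is squarefree, and when $N$ is odd and $\varepsilon^2=1$. For $\varepsilon=1$ they proved it up to a correction at $2$. Using Milne's formula [Mi], they expressed the local exponents in general through the levels of all $[L:\mathbb Q]$ twists of $f$ by characters of $\Gamma$. They also gave examples in which $(*)$ fails, and in which $\mathcal N_L(B)$ is not generated by a rational integer.

To my knowledge these are the best previous results on $(*)$. There is related work in three directions.

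- Conductors of individual twists are computed in [AL, Tu, Co, BLS].
- Levels of quadratic base changes are studied in [ST] and, including dyadic primes, in [Ch].
- For general $A$, Ribet [R1] showed that semistability forces $L/k$ to be unramified.

### 1.3. New results

**Theorem A.** *Let $f\in S_2(N,\varepsilon)$ be any newform, with or without CM.*

1. *We have $\mathcal N_L(B)\,\mathfrak f_L^{d}\mid N^d\mid \mathcal N_L(B)\,\mathfrak f_L^{2d}$.*
2. *The equality $(*)$ holds at $p$ if and only if $e_p\le2$ or $v_p(N)=v_p(\operatorname{cond}\varepsilon)$.*
3. *Suppose $f$ has no CM. For odd $p$, we have $e_p\le2$ if and only if $\varepsilon_p^2=1$. If $\varepsilon_2^2=1$, then either $e_2\le 2$, or $e_2=4$ and $2^d\mathcal N_L(B)\mathfrak f_L^d=N^d$ holds at $2$.*

For example, if $f$ has no CM and $N$ is odd, then $(*)$ holds exactly when every $p$ with $\varepsilon_p^2\ne1$ satisfies $v_p(N)=v_p(\operatorname{cond}\varepsilon)$.

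Theorem A contains the Main Theorem of [GG]. The factor printed as $2$ in part (2a) of that theorem should be $2^d$, as the computation in its proof also shows.

The next theorem assumes neither modularity nor $\mathrm{GL}_2$-type.

**Theorem B.** *Let $A$ be a simple abelian variety of dimension $g$ over a number field $k$. Suppose that $L/k$ is abelian, or that $A$ is geometrically simple. Then*
$$\mathcal N_L(A_L)\,\mathfrak f_{L/k}^{\,g}\ \mid\ \mathcal N_k(A)\ \mid\ \mathcal N_L(A_L)\,\mathfrak f_{L/k}^{\,2g}.$$
*The first divisibility is an equality at $\mathfrak p$ if and only if either*

- *$e_{\mathfrak p}\le2$, or*
- *$A_L$ has good reduction above $\mathfrak p$ and $\dim V_\ell(A)^{I_{\mathfrak p}}=g$, where $I_{\mathfrak p}$ is an inertia group and $\mathfrak p\nmid\ell$.*

In particular $\mathfrak f_{L/k}^{\,g}$ divides $\mathcal N_k(A)$. This can fail for a simple variety satisfying neither hypothesis (§7).

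We next give the conductor of $B$ exactly. Suppose first that $f$ has no CM, so that $L/\mathbb Q$ is abelian. Fix $p$, and let $X$ be the group of $p$-primary parts of the Dirichlet characters of $L$. Then $|X|=e$.

Write $f=f_0\otimes\theta$, where the level of the newform $f_0$ has the least $p$-adic valuation $n_0$ among all twists of $f$. Let $c_0$ be the conductor exponent at $p$ of the character of $f_0$. Put $j_0=1$ for odd $p$ and $j_0=2$ for $p=2$. Define
$$
b=\begin{cases}0&\text{if }\theta_p\in X,\\ a(\theta_p)&\text{if }a(\theta_p)>m,\\ j_0&\text{otherwise,}\end{cases}
\qquad
\kappa=\begin{cases}2b&\text{if }n_0=c_0,\\ \max(n_0,2b)&\text{otherwise.}\end{cases}
$$
Finally, put $t_j=1$ for $0\le j<j_0$, and $t_j=e\,p^{\min(0,\,j-m)}$ for $j\ge j_0$.

**Theorem C.** *If $f$ has no CM, then for every $\mathfrak P\mid p$,*
$$v_{\mathfrak P}(\mathcal N_L(B))=d\,S(\kappa),\qquad\text{where}\quad S(\kappa)=\sum_{i=0}^{\kappa-1}t_{\lfloor i/2\rfloor}.$$
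*In particular, $B$ has good reduction above $p$ if and only if $\kappa=0$. If $n>2m$, then $\kappa=n$ and $\mathcal N_L(B)\mathfrak D_L^{2d}=N^d$ holds at $p$, where $\mathfrak D_L$ is the different.*

Thus $\mathcal N_L(B)$ is generated by a rational integer if and only if $e\mid dS(\kappa)$ for all $p$. For the ideal $\mathfrak n$, which is the conductor itself when $B$ is an elliptic curve, the answer is a short list.

**Corollary D.** *If $f$ has no CM, then $\mathfrak n$ is generated by a rational integer if and only if every prime $p$ satisfies one of the following:*

1. *$e\le2$ or $\kappa=0$;*
2. *$p=3$, and either $e=\kappa=3$, or $e$ is even and $\kappa\ge2m$;*
3. *$p=2$, and either $e=\kappa=4$ or $e=2^{m-1}$.*

Suppose now that $f$ has CM by $K$. Then $f$ is attached to a primitive Hecke character $\psi$ of $K$, of conductor $\mathfrak m$, with $\psi((\alpha))=\eta(\alpha)\alpha$ for a character $\eta$ of $(\mathcal O_K/\mathfrak m)^\times$ [R2]. Let $w=|\mathcal O_K^\times|$. For a prime $\mathfrak q\mid p$ of $K$, consider the group
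$$X_{\mathfrak q}=\langle\,\eta_{\mathfrak q}^{\,w},\ \varepsilon_p\circ \operatorname{Nm}_{K_{\mathfrak q}/\mathbb Q_p}\rangle$$
of characters of $\mathcal O_{K_{\mathfrak q}}^\times$, and put $b_{\mathfrak q}=\min_{\chi\in X_{\mathfrak q}}a(\eta_{\mathfrak q}\chi)$.

**Theorem E.** *In the CM case $K\subset L$, and for every $\mathfrak P\mid\mathfrak q$,*
$$v_{\mathfrak P}(\mathcal N_L(B))=2\sum_{\chi\in X_{\mathfrak q}}\max\bigl(0,\,b_{\mathfrak q}-a(\chi)\bigr).$$

The proofs of Theorems A and B compare the two conductors one ramification group at a time. If such a group acts nontrivially on $W$, we show that its space of invariants in the Tate module at least doubles in dimension on passing to $L$.

## 2. A local identity

Let $F'/F$ be a finite Galois extension of $p$-adic fields, with $e$ and $m$ defined as in §1.1, and let $\ell\ne p$. For $s>0$ let $H_s=G_F^{\,s-1}$ be the ramification group in the upper numbering. Thus $H_s$ is the inertia group $I$ for $0<s\le1$. Put
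$$H'_s=H_s\cap G_{F'},\qquad h(s)=[H_s:H'_s].$$
The function $h$ is nonincreasing and equals $e$ on $(0,1]$. We have $h(s)\ge2$ exactly when $s\le m$.

For an $\ell$-adic representation $V$ of $G_F$, put
$$x(s)=\dim V^{H_s},\qquad y(s)=\dim V^{H'_s}.$$
Let $a(V)$ and $a'(V)$ be its conductor exponents over $F$ and $F'$. Then
$$a(V)=\int_0^\infty(\dim V-x(s))\,ds,\qquad \frac{a'(V)}e=\int_0^\infty\frac{\dim V-y(s)}{h(s)}\,ds.\tag{1}$$
The first formula is [Ul, Theorem 1]. It is valid whether or not inertia has finite image.

For the second, apply the first over $F'$ and change variables by the Herbrand function $\psi_{F'/F}$. Indeed, compatibility of the lower numbering with subgroups and transitivity of Herbrand functions give $H_s'=G_{F'}^{\psi_{F'/F}(s-1)}$, and the derivative of $\psi_{F'/F}(s-1)$ is $e/h(s)$ [Se, Ch. IV].

Call $V$ **balanced** if, for every $0<s\le m$, we have $2x(s)\le y(s)$, with equality whenever $h(s)=2$.

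**Lemma 1.** *Let $V$ be balanced of dimension $2r$, and put $\Delta=a(V)-a'(V)/e$. Then*
$$rm\le\Delta\le2rm.$$
*Moreover, $\Delta=rm$ if and only if either $e\le2$, or $V$ is unramified over $F'$ and $\dim V^I=r$.*

*Proof.* The two integrands in (1) agree for $s>m$. Hence
$$\Delta=\int_0^m\Bigl(2r-x-\frac{2r-y}{h}\Bigr)ds\le2rm.$$
Rearranging the integrand gives
$$\Delta=rm+\int_0^m\Bigl[\Bigl(\frac y2-x\Bigr)+(2r-y)\Bigl(\frac12-\frac1h\Bigr)\Bigr]ds.\tag{2}$$
Both terms in the bracket are nonnegative, so $\Delta\ge rm$.

If $e=1$, then $m=0$. If $e=2$, then $h=2$ on $(0,m]$ and both terms vanish. In either case $\Delta=rm$.

Suppose $e\ge3$. Then $m\ge1$, and the bracket is constant on $(0,1]$. It vanishes there if and only if $y(1)=2r$ and $x(1)=r$, so these conditions are necessary for $\Delta=rm$. If they hold, monotonicity gives $y=2r$ and $x\ge r$ on $(0,m]$. Since $V$ is balanced, $x=r$ there, and the bracket vanishes identically. ∎

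**Lemma 2.** *Suppose $F'/F$ is abelian, and let $X$ be the group of restrictions to $I$ of its characters. Then*
$$a'(V)=\sum_{\chi\in X}\bigl(a(V\otimes\chi)-a(\chi)\dim V\bigr).\tag{3}$$
*Let $\theta$ be the restriction to $I$ of a character of $G_F$, and choose $\theta'\in\theta X$ with minimal conductor exponent $b$. Then*
$$a(\theta'\chi)=\max(b,a(\chi))\quad(\chi\in X),\qquad a'(\theta)=\sum_{\chi\in X}\max(0,b-a(\chi)).\tag{4}$$

*Proof.* Each character of $H_s/H_s'$ is the restriction of exactly $e/h(s)$ elements of $X$. Therefore
$$\sum_{\chi\in X}\dim(V\otimes\chi)^{H_s}=\frac{e\,y(s)}{h(s)},\qquad \sum_{\chi\in X}\dim\chi^{H_s}=\frac e{h(s)},$$
and (3) follows from (1).

We always have $a(\theta'\chi)\le\max(b,a(\chi))$, with equality if $a(\chi)\ne b$. If $a(\chi)=b$, equality follows from the minimality of $b$. Since $a'(\theta)=a'(\theta')$, the last formula follows from (3). ∎

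Formula (3) is the usual induction formula for conductors; compare [GG, Proposition 5].

## 3. Proof of Theorem B

For a nontrivial subgroup $C\subset\Gamma$, put
$$W_0=\Bigl\{\phi\in W:\ \sum_{\gamma\in C}{}^\gamma\phi=0\Bigr\}.$$
This space is nonzero, because it contains ${}^\gamma\phi-\phi$ for all $\gamma\in C$ and $\phi\in W$, and $\Gamma$ acts faithfully. For a subspace $U$ of a $W$-module, let $W_0U$ be the span of the spaces $\phi U$ with $\phi\in W_0$.

**Lemma 3.** *Suppose that $A$ is geometrically simple, or that $A$ is simple over $k$ and $C$ is normal in $\Gamma$. Then $\dim W_0U\ge\dim U$ for every $\mathbb Q_\ell$-subspace $U\subset V_\ell(A)$.*

The proof uses the maximal-deficiency argument familiar from Hall's marriage theorem and from the theory of shrunk subspaces of matrix spaces.

*Proof.* If $A$ is geometrically simple, every nonzero element of $W_0$ is invertible, and the claim follows.

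In the other case, fix embeddings of $\bar k$ and $\mathbb Q_\ell$ into $\mathbb C$, and put $T=H_1(A(\mathbb C),\mathbb Q)$. Then $T_{\mathbb C}=V_\ell(A)\otimes_{\mathbb Q_\ell}\mathbb C$. For complex subspaces $U\subset T_{\mathbb C}$, set
$$\delta(U)=\dim U-\dim W_0U.$$
It suffices to show that the maximum of $\delta$ is $0$.

We have $W_0(U+U')=W_0U+W_0U'$ and $W_0(U\cap U')\subset W_0U\cap W_0U'$. Hence
$$\delta(U+U')+\delta(U\cap U')\ge\delta(U)+\delta(U').$$
So the sum of two maximizers is a maximizer, and there is a unique largest maximizer $U^*$. The following transformations preserve $\delta$, and therefore preserve $U^*$:

1. the group $\operatorname{Aut}(\mathbb C)$, acting on the coefficients of $T\otimes\mathbb C$, which commutes with $W$;
2. the complex structure of $T_{\mathbb R}$, extended linearly to $T_{\mathbb C}$, which also commutes with $W$;
3. the group $G_k$, which normalizes $W_0$ because $C$ is normal.

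By the first invariance, $U^*$ is defined over $\mathbb Q$. By the second, $U^*=H_1(A'(\mathbb C),\mathbb C)$ for an abelian subvariety $A'\subset A_{\mathbb C}$. This subvariety is the image of an endomorphism, so it is defined over $\bar k$.

An abelian subvariety is determined by its Tate module. The third invariance therefore shows that $A'$ is defined over $k$. As $A$ is simple, $U^*=0$ or $U^*=T_{\mathbb C}$.

Clearly $\delta(0)=0$. The abelian subvariety $\sum_{\phi\in W_0}\phi(A)$ is nonzero and $G_k$-stable, so it equals $A$. Hence $\delta(T_{\mathbb C})=0$ as well. ∎

*Proof of Theorem B.* Apply §2 to $L_{\mathfrak P}/k_{\mathfrak p}$ and $V=V_\ell(A)$. Fix $0<s\le m$, and let $C=H_s/H'_s\subset\Gamma$. This subgroup is nontrivial, and Lemma 3 applies to it under either hypothesis of the theorem.

The space $V'=V^{H'_s}$ is stable under $C$. It is also stable under $W$, since $G_L$ commutes with $W$. Write
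$$V'=V^{H_s}\oplus V'_0,\qquad V'_0=\ker\Bigl(\sum_{\gamma\in C}\gamma:V'\to V'\Bigr).$$
For $v\in V^{H_s}$ and $\phi\in W_0$ we have
$$\sum_{\gamma\in C}\gamma(\phi v)=\sum_{\gamma\in C}({}^\gamma\phi)v=0.$$
Thus $W_0V^{H_s}\subset V_0'$, and Lemma 3 gives $x(s)\le y(s)-x(s)$.

If $|C|=2$, its generator acts by $-1$ on both $W_0$ and $V'_0$. Then $W_0V'_0\subset V^{H_s}$, and Lemma 3 gives the opposite inequality too.

So $V$ is balanced. The theorem follows from Lemma 1 with $r=g$, together with the criterion of Néron–Ogg–Shafarevich. ∎

**Remark.** Theorem B covers every simple abelian variety of $\mathrm{GL}_2$-type over a number field that is not geometrically of CM type. The following standard argument (compare [R3]) shows that $L/k$ is then abelian.

Let $E\subset\operatorname{End}_k(A)\otimes\mathbb Q$ be a field of degree $g$. Its commutant in $W$ is a semisimple $E$-subalgebra of $M_2(E)$. If it were larger than $E$, it would contain a commutative semisimple algebra of degree $2g$, and $A_{\bar k}$ would be of CM type. So the commutant is $E$, and $W$ is simple with centre contained in $E$. By Skolem–Noether, $\Gamma$ acts through conjugation by elements of $E^\times$.

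## 4. Proof of Theorem A

For CM forms $L/\mathbb Q$ need not be abelian, so we give a direct argument covering all newforms.

Fix $p$, a prime $\ell\ne p$, and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. We have
$$V:=V_\ell(A_f)\otimes\overline{\mathbb Q}_\ell=\bigoplus\rho_{{}^\sigma f},\qquad \det\rho_f=\varepsilon\chi_{\rm cyc},$$
where the sum is over the distinct Galois conjugates of $f$. We use two known results.

**Local-global compatibility** [Ca]. The Frobenius-semisimplified Weil–Deligne representation of $\rho_f$ at $p$ corresponds to the local automorphic component of $f$. In particular $a(\rho_f)=n$. Moreover, the inertial type of $\rho_{{}^\sigma f}$, including its monodromy operator, is the $\sigma$-conjugate of that of $\rho_f$.

**Faltings' theorem** [Fa]. The algebra $W\otimes\overline{\mathbb Q}_\ell$ consists exactly of the elements of $\operatorname{End}(V)$ fixed by some open subgroup of $G_{\mathbb Q}$.

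By the first result, all the $\rho_{{}^\sigma f}$ have the same conductor over $L_{\mathfrak P}$. Hence $\mathcal N_L(B)=\mathfrak n^d$, where
$$v_{\mathfrak P}(\mathfrak n)=a'(\rho_f).$$

If ${}^\sigma f=f\otimes\chi$ for a Dirichlet character $\chi$, then $\chi$ occurs in $\operatorname{Hom}(\rho_f,\rho_{{}^\sigma f})$. By the second result, $\chi$ is trivial on $G_L$. Applying this to $\bar f=f\otimes\varepsilon^{-1}$ gives
$$\varepsilon|_{G_L}=1,\qquad\text{and hence}\qquad c\le m.\tag{5}$$

**Lemma 4.** *The representation $\rho_f$ is balanced for $L_{\mathfrak P}/\mathbb Q_p$.*

*Proof.* Fix $0<s\le m$. We first claim:

$(\dagger)$ Some element of $\rho_f(H_s)$ is not of the form $\pm u$ with $u$ unipotent.

Suppose otherwise. By conjugacy of the inertial types, each element of $H_s$ then acts on all the $\rho_{{}^\sigma f}$ as one common sign times a unipotent operator. So it acts unipotently on $\operatorname{End}(V)$. Its action on $W$ has finite order and is therefore trivial. This gives $h(s)=1$, a contradiction.

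We now consider the three values of $y=y(s)$. If $y=0$, then $x=0$ and there is nothing to prove.

If $y=2$, then $H_s$ acts through $H_s/H'_s$. By $(\dagger)$ the action is nontrivial, so $x\le1$. If also $h=2$, then $(\dagger)$ forces the generator to have eigenvalues $1$ and $-1$, so $x=1$.

If $y=1$, then $\rho_f(H'_s)$ fixes exactly a line and has determinant $1$ by (5). So it contains a nontrivial unipotent element, and the monodromy operator is nonzero. Hence $\rho_f|_I=\mu\otimes u$, with $\mu$ a character and $u$ a unipotent representation, and $\mu$ is trivial on $H'_s$. If $x=1$, then $\mu(H_s)=1$. If $h=2$, then $\mu(H_s)\subset\{\pm1\}$. Both contradict $(\dagger)$. Thus $x=0$ and $h\ge3$, as required. ∎

*Proof of parts 1 and 2.* Lemma 1 with $r=1$ gives
$$m\le \Delta=n-\frac{v_{\mathfrak P}(\mathfrak n)}e\le2m.$$
This is part 1. The equality $(*)$ at $p$ means $\Delta=m$, and this holds if $e\le2$.

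If $e\ge3$ and $\Delta=m$, then Lemma 1 shows that $\rho_f(I)$ is finite and fixes a line. Thus $\rho_f|_I=1\oplus\varepsilon|_I$, and $n=c$. Conversely, if $n=c$, then $m\le\Delta\le n=c\le m$ by (5), so $\Delta=m$. ∎

*Proof of part 3.* Suppose $f$ has no CM. Let $\Sigma$ be the group of $\sigma\in\operatorname{Aut}(\mathbb C)$ for which ${}^\sigma f=f\otimes\chi_\sigma$ for some character $\chi_\sigma$, which is then unique. By [GL1], as recalled in [GG, §2], $L$ is the abelian field whose character group is generated by the $\chi_\sigma$. Comparing Nebentypus characters and using uniqueness gives
$$\chi_\sigma^2={}^\sigma\varepsilon/\varepsilon,\qquad \chi_{\sigma\tau}=\chi_\sigma\cdot{}^\sigma\chi_\tau.\tag{6}$$

By (5), $\varepsilon_p\in X$, so $e\le2$ implies $\varepsilon_p^2=1$. Conversely, suppose $\varepsilon_p^2=1$. By (6), $X$ has exponent at most $2$. Thus $e\le2$ for odd $p$, and $e\mid4$ for $p=2$.

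In this situation (6) also shows that $\sigma\mapsto\chi_{\sigma,p}$ is a homomorphism, so its image is all of $X$. Conjugate newforms have the same level. Hence $a(\rho_f\otimes\chi)=n$ for every $\chi\in X$.

If $e=4$, the elements of $X$ have conductor exponents $0,2,3,3$. Then $m=3$, and (3) gives $a'(\rho_f)=4n-16$. Thus $\Delta=4=m+1$, which is the stated formula. ∎

## 5. Proofs of Theorem C and Corollary D

We identify characters of $\mathbb Z_p^\times$ with characters of $I$, and write $\theta$ for $\theta_p$.

### Proof of Theorem C

**Step 1: the group $X$.** Let $Y_j$ be the group of characters of $\mathbb Z_p^\times$ with conductor exponent at most $j$. It is trivial for $j<j_0$. We claim that
$$|X\cap Y_j|=t_j,\qquad \min_{\chi\in X}a(\theta\chi)=b.\tag{7}$$

This is clear if $m=0$. Otherwise $m\ge j_0$. The group $Y_m/Y_{j_0}$ is cyclic of order $p^{m-j_0}$, and any character of conductor exponent $m$ generates it. Since $X$ contains such a character, $XY_{j_0}=Y_m$. Hence $X/(X\cap Y_j)\cong Y_m/Y_j$ for $j_0\le j\le m$, which gives the first formula.

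The second formula is clear if $\theta\in X$ or $a(\theta)>m$. In the remaining case the coset $\theta X$ meets $Y_{j_0}$ and does not contain $1$, so the minimum is $j_0$.

**Step 2: the local types.** We show that
$$a'(\rho_f)=\sum_{\chi\in X}\max(0,\kappa-2a(\chi)).\tag{8}$$
Every character of $\mathbb Z_p^\times$ is the $p$-part of a Dirichlet character. Hence $\rho_0=\rho_{f_0}|_{G_{\mathbb Q_p}}$ has minimal conductor among its local twists. There are three possibilities for its Frobenius-semisimplified Weil–Deligne representation.

*(a) A sum of two characters $\mu_1,\mu_2$, with zero monodromy.* Minimality gives
$$a(\mu_1)+a(\mu_2)\le a(\mu_2/\mu_1)\le\max(a(\mu_1),a(\mu_2)).$$
So one of the characters is unramified and $n_0=c_0$. It follows that $\rho_f|_I=\theta\oplus\varepsilon_p\theta^{-1}$. By (5), $a'(\rho_f)=2a'(\theta)$. Now (4) and (7) give (8) with $\kappa=2b$.

*(b) Nonzero monodromy.* Here $\rho_0|_I=\mu\otimes u$ with $u$ nontrivial and unipotent. Its conductor exponent is $\max(1,2a(\mu))$. Minimality forces $\mu=1$, so $n_0=1$ and $c_0=0$.

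*(c) Irreducible.* Each $H_s$ is normal in $G_{\mathbb Q_p}$, so its space of invariants is zero or everything. By (1), $H_s$ acts trivially for $s>n_0/2$. In particular $c_0\le n_0/2<n_0$.

In cases (b) and (c), every character $\xi$ satisfies
$$a(\rho_0\otimes\xi)=\max(n_0,2a(\xi)).\tag{9}$$
This is a known formula ([Tu, Proposition 3.4] and [BLS]), and we include the argument. In case (b) it is the formula just stated. In case (c), (1) gives the inequality $\le$. If $2a(\xi)\le n_0$, minimality gives equality. If $2a(\xi)>n_0$, then $H_{a(\xi)}$ acts through a nontrivial scalar character, and (1) gives equality.

Choose $\theta'\in\theta X$ with $a(\theta')=b$. The representations $\rho_f$ and $\rho_0\otimes\theta'$ agree on inertia over $L_{\mathfrak P}$. By (3), (4) and (9),
$$a'(\rho_f)=\sum_{\chi\in X}\bigl(\max(n_0,2b,2a(\chi))-2a(\chi)\bigr).$$
This is (8) with $\kappa=\max(n_0,2b)$.

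**Step 3: summation.** The summand in (8) counts the integers $i$ with $2a(\chi)\le i<\kappa$. Interchanging the sums and using (7), we obtain
$$a'(\rho_f)=\sum_{i=0}^{\kappa-1}|X\cap Y_{\lfloor i/2\rfloor}|=S(\kappa).$$

Finally, suppose $n>2m$. In case (a), $n=a(\theta)+a(\varepsilon_p\theta^{-1})$ and $c\le m$. This forces $a(\theta)>m$, so $n=2b=\kappa$. In cases (b) and (c), $n=\max(n_0,2a(\theta))$. Either $a(\theta)>m$ and $b=a(\theta)$, or $n=n_0>2m\ge2b$. Again $\kappa=n$.

By the conductor-discriminant formula, (8) now reads
$$v_{\mathfrak P}(\mathfrak n)=en-2\sum_{\chi\in X}a(\chi)=en-2v_{\mathfrak P}(\mathfrak D_L).\qquad ∎$$

### Proof of Corollary D

We must decide when $e\mid S(\kappa)$. This holds if $\kappa=0$. It also holds if $e\le2$, since then $S(\kappa)=e(n-m)$ by Theorem A.

Assume $e\ge3$ and $\kappa>0$. The function $S$ is strictly increasing, $S(0)=0$, and $S(\kappa)\equiv S(2m)\pmod e$ for $\kappa\ge2m$.

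For odd $p$ we have $e=t_1p^{m-1}$ with $t_1\mid p-1$, and
$$S(2m)=2+\frac{2(e-t_1)}{p-1}.$$

**The case $p\ge5$.** If $m=1$, then $S(2m)=2<e$. If $m\ge2$, then $e\ge5$ and $S(2m)\le2+(e-1)/2<e$. So $e$ never divides $S(\kappa)$.

**The case $p=3$.** Here $m\ge2$. If $e$ is even, then $t_1=2$ and $S(2m)=e$. Divisibility then holds exactly when $\kappa\ge2m$.

If $e$ is odd, then $S(2m)=e+1$ and $S(2m-1)=e+1-e/3\le e$. The last inequality is an equality only for $e=3$, that is, $m=2$. So divisibility holds exactly when $e=\kappa=3$.

**The case $p=2$.** Here $m\ge3$. If $m=3$, then $e=4=2^{m-1}$ and $\varepsilon_2^2=1$, so divisibility follows from Theorem A(3).

Let $m\ge4$. We have $e=t_2\,2^{m-2}$ with $t_2\in\{1,2\}$, and $S(2m)=2e+4-2t_2$. So for $\kappa\ge2m$, divisibility holds exactly when $e=2^{m-1}$.

It remains to treat $0<\kappa<2m$. For $\sigma\in\Sigma$, write ${}^\sigma\varepsilon_2=\varepsilon_2^{\,j}$ with $j$ odd. By (6), $\chi_{\sigma,2}\,\varepsilon_2^{(1-j)/2}$ has order at most $2$, and so lies in $Y_3$. Thus $m\le\max(c,3)$, which with (5) gives $c=m$.

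Since $2b\le\kappa<2m$, we have $a(\theta)\le m$, and hence $a(\theta^2)<m$. In cases (b) and (c) we would also have $c_0\le n_0/2<m$. As $\varepsilon_2$ is $\theta^2$ times the $2$-part of the character of $f_0$, this would give $c<m$, a contradiction.

So we are in case (a), with $\theta\in Y_m\setminus X$. Then $e=2^{m-2}$, $\kappa=4$ and $S(\kappa)=4$. Divisibility holds exactly when $e=4$. ∎

## 6. Proof of Theorem E

Fields of definition of the elliptic quotients of $A_f$ in the CM case are studied in [GL2]. We derive the description of $L$ that we need from Faltings' theorem.

Let $\chi_K$ be the quadratic character of $K$. Since $f=f\otimes\chi_K$, the observation preceding (5) gives $K\subset L$. The representation $\rho_f$ is induced from the $\ell$-adic character $\psi_\ell$ attached to $\psi$, and $\varepsilon=\chi_K\cdot\eta|_{\mathbb Z}$ [R2].

Put $\psi^*(\mathfrak a)=\overline{\psi(\bar{\mathfrak a})}$. The characters occurring in $V|_{G_K}$ with the same infinity type as $\psi$ are those attached to ${}^\sigma\psi$ and ${}^\sigma\psi^*$, for $\sigma\in\operatorname{Aut}(\mathbb C/K)$. The remaining ones are attached to their complex conjugates. A quotient of two of these characters has finite order exactly when their infinity types agree.

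By Faltings' theorem, $G_K$ acts on $W\otimes\overline{\mathbb Q}_\ell$ through precisely these quotients of finite order. For $\mathfrak a$ prime to $N$ we have
$$\frac{\psi(\mathfrak a)}{\psi^*(\mathfrak a)}=\frac{\psi(\mathfrak a\bar{\mathfrak a})}{\operatorname{Nm}\mathfrak a}=\eta(\operatorname{Nm}\mathfrak a)=\varepsilon(\operatorname{Nm}\mathfrak a).$$
Hence $L/K$ is abelian, and its character group is generated by $\varepsilon\circ\operatorname{Nm}$ and the characters ${}^\sigma\psi/\psi$ with $\sigma\in\operatorname{Aut}(\mathbb C/K)$.

On $\mathcal O_{K_{\mathfrak q}}^\times$, the characters ${}^\sigma\eta_{\mathfrak q}/\eta_{\mathfrak q}$ have common kernel
$$\{u:\eta_{\mathfrak q}(u)\in K\}=\ker\eta_{\mathfrak q}^{\,w}.$$
They therefore generate $\langle\eta_{\mathfrak q}^{\,w}\rangle$. So $X_{\mathfrak q}$ is the group $X$ of Lemma 2 for $L_{\mathfrak P}/K_{\mathfrak q}$.

By (5), the restriction of $\rho_f$ to inertia over $L_{\mathfrak P}$ is $\psi_\ell\oplus\psi_\ell^{-1}$. On inertia at $\mathfrak q$, the character $\psi_\ell$ corresponds to $\eta_{\mathfrak q}^{\pm1}$, with the sign depending on the normalization of reciprocity. Since $d=1$, we get $v_{\mathfrak P}(\mathcal N_L(B))=2a'(\eta_{\mathfrak q})$, and (4) gives the result. ∎

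## 7. Sharpness and examples

**Both bounds are attained.** The first divisibility in Theorem A is an equality in all the cases given by part 2.

For the second, let $f_0$ be the newform of a non-CM elliptic curve over $\mathbb Q$ of conductor $M$. Let $\theta\neq1$ have odd order and conductor $Q$ prime to $M$, and put $f=f_0\otimes\theta$. The characters $\chi_\sigma={}^\sigma\theta/\theta$ generate $\langle\theta\rangle$, because $\theta^2$ is a conjugate of $\theta$. Hence $\mathfrak f_L=Q$, $\mathfrak n=M$ and $N=MQ^2=\mathfrak n\,\mathfrak f_L^2$. So the exponents in Theorems A and B are optimal.

**Simplicity over $k$ alone does not suffice in Theorem B.** Let $K_4=\mathbb Q[x]/(x^4-x-1)$, a quartic field of discriminant $-283$ with Galois group $S_4$. Let $\mathcal E/\mathbb Q$ be a non-CM elliptic curve with good reduction at $283$, and put
$$A=\operatorname{Res}_{K_4/\mathbb Q}(\mathcal E_{K_4})/\mathcal E.$$
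Then $V_\ell(A)=V_\ell(\mathcal E)\otimes U$ and $W=\operatorname{End}(U)$, where $U$ is the standard three-dimensional representation of $S_4$. So $A$ is simple of dimension $3$, and $L$ is the Galois closure of $K_4$. Inertia at $283$ is generated by a transposition. Thus $m=1$, while the conductor exponent of $A$ is $2<3$.

**Comparison with the computations of [GG, §4].** In their example of level $64$ we have $n=6$ and $c=m=e=4$. Since $c>n/2$, the local representation is a sum of two characters, with conductor exponents $2$ and $4$. The first is odd, whereas $L$ is real. Hence $b=2$, $\kappa=4$ and $S(\kappa)=4$. This gives $\mathcal N_L(B)=(2)$, as they found by machine.

Their two examples of level $98$ have $e=3$ and $m=1$ at $7$. They are twists of the newform of level $14$ by characters of orders $3$ and $6$ modulo $7$. So $\kappa=1$ and $\kappa=2$ respectively, which gives the exponents $1$ and $2$ that they found. These two forms have the same $N$, $\varepsilon$ and $L$, so an exact formula must involve a further local invariant such as $\kappa$.

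## References

- [AL] A. O. L. Atkin and W. Li, *Twists of newforms and pseudo-eigenvalues of W-operators*, Invent. Math. 48 (1978), 221–243.
- [BLS] A. R. Booker, M. Lee and A. Strömbergsson, *Twist-minimal trace formulas and the Selberg eigenvalue conjecture*, arXiv:1803.06016.
- [Ca] H. Carayol, *Sur les représentations ℓ-adiques associées aux formes modulaires de Hilbert*, Ann. Sci. École Norm. Sup. 19 (1986), 409–468.
- [Ch] S. R. Cherukara, *Conductors and quadratic base change*, arXiv:2609.32104.
- [Co] A. Corbett, *An explicit conductor formula for $\mathrm{GL}_n\times\mathrm{GL}_1$*, arXiv:1706.04988.
- [Fa] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983), 349–366.
- [GG] E. González-Jiménez and X. Guitart, *On the modularity level of modular abelian varieties over number fields*, arXiv:1002.0492.
- [GL1] J. González and J.-C. Lario, *Q-curves and their Manin ideals*, Amer. J. Math. 123 (2001), 475–503.
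- [GL2] J. González and J.-C. Lario, *Modular elliptic directions with complex multiplication (with an application to Gross's elliptic curves)*, arXiv:0810.4224.
- [Mi] J. S. Milne, *On the arithmetic of abelian varieties*, Invent. Math. 17 (1972), 177–190.
- [R1] K. Ribet, *Endomorphisms of semi-stable abelian varieties over number fields*, Ann. of Math. 101 (1975), 555–562.
- [R2] K. Ribet, *Galois representations attached to eigenforms with Nebentypus*, in Lecture Notes in Math. 601, Springer, 1977.
- [R3] K. Ribet, *Twists of modular forms and endomorphisms of abelian varieties*, Math. Ann. 253 (1980), 43–62.
- [Se] J.-P. Serre, *Local Fields*, Springer, 1979.
- [Sh] G. Shimura, *On elliptic curves with complex multiplication as factors of the Jacobians of modular function fields*, Nagoya Math. J. 43 (1971), 199–208.
- [ST] M. H. Şengün and P. Tsaknias, *Dimension formulae for spaces of lifted Bianchi modular forms*, arXiv:1310.5385.
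- [Tu] J. Tunnell, *On the local Langlands conjecture for GL(2)*, Invent. Math. 46 (1978), 179–200.
- [Ul] D. Ulmer, *Conductors of ℓ-adic representations*, arXiv:1307.4525.
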